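\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{alg}{Algorithm}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Split}{\textup{\textsc{Split}}}
\newcommand{\topic}[1]{\medskip\noindent\textsc{#1}\ }

\title{A Simple Polynomial Time Partition Oracle\\ for Graphs with an Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many sublinear-time algorithms for planar graphs rest on \emph{partition oracles}.
Such an oracle gives local access to a partition of a graph $G=(V,E)$ of maximum degree $d$
into small connected parts, with at most $\eps|V|$ edges between parts when $G$ excludes a
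fixed minor. Levi and Ron (\emph{ICALP 2013}) constructed an oracle with query complexity
$(d/\eps)^{O(\log(1/\eps))}$, and Kumar, Seshadhri and Stolman (\emph{FOCS 2021}) reached
$\poly(d/\eps)$ by a much longer argument. We give a short proof of the polynomial bound, and
hence of the theorem of Levi and Ron. Each vertex rounds the distribution of a short random
walk and picks a leader from it by min-hashing, and adjacent vertices with the same leader are
grouped together. The only results we quote are the separator theorem of Alon, Seymour and
Thomas, and Pinsker's inequality.
\end{abstract}

\section{Introduction}

Whether a graph is planar can be decided in linear time~\cite{HT74}. If the graph is too large
to read, one may settle for \emph{testing} planarity, that is, for telling planar graphs from
graphs that are far from planar with few queries. A related task is to estimate a parameter,
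such as the size of a minimum vertex cover, under the \emph{promise} that the graph is planar.
Both tasks make sense for every class of graphs with an excluded minor.

For graphs of bounded degree, Benjamini, Schramm and Shapira~\cite{BSS08} showed that
minor-closed properties can be tested with a number of queries that does not grow with the
graph. Hassidim, Kelner, Nguyen and Onak~\cite{HKNO09} then introduced a tool that serves both
tasks, the \emph{partition oracle}. Given a vertex, the oracle explores a small portion of the
graph and returns the part containing that vertex, in one fixed partition that has small
connected parts and cuts at most $\eps|V|$ edges. Their oracle for graphs with an excluded
minor makes $d^{\poly(1/\eps)}$ queries, where $d$ bounds the degrees.

Levi and Ron~\cite{LR13} lowered this to $(d/\eps)^{O(\log(1/\eps))}$, with parts of size
$O(d^2/\eps^2)$. Building on~\cite{HKNO09,CHW08}, they alternate random contractions with
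separator computations for $\Theta(\log(1/\eps))$ rounds. They measure progress by an
arboricity bound and a martingale inequality, and they simulate each round locally by recursive
calls to the previous one. Kumar, Seshadhri and Stolman~\cite{KSS21} obtained $\poly(d/\eps)$
queries. Their oracle removes low-conductance level sets of diffusions in many phases. A
sampling procedure chooses a size threshold for each phase, and a spectral analysis and a
charging argument control the overlaps between the sets.

\subsection{Our Contribution}

We give a short, self-contained construction of a partition oracle with parts of size
$O(d^2/\eps^2)$ whose query complexity and running time are polynomial in $d/\eps$
(Theorem~\ref{thm:local}). This contains the main theorem of~\cite{LR13}. The existence of a
polynomial oracle is due to~\cite{KSS21}, and our contribution is the simpler algorithm and
proof. All clusters are formed at once, so there are no phases to coordinate or to simulate.
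The probabilistic analysis bounds the chance that a single edge is cut and then applies
Markov's inequality.

\topic{Implications.}
The polynomial-query testers and approximation algorithms of Section~\ref{sec:app} inherit the
shorter proof. The oracle makes $\widetilde O(d^{28}/\eps^{26})$ queries, whereas the parameter
setting of~\cite{KSS21} gives an exponent in the thousands. The same analysis shows that a
random seed of length $\poly(d/\eps)\log|V|$ suffices, which was first proved by Kumar, Lahiri
and Seshadhri~\cite{KLS26}.

\topic{Techniques.}
Let $p_v$ be the distribution of a lazy random walk of length $T$ from $v$. In a graph with an
excluded minor, a typical $p_v$ is concentrated on $\poly(T)$ vertices. We use this fact twice.
First, $p_v$ can be approximated with $\poly(T)$ queries. Second, $p_v$ has entropy only
$O(\log(dT))$. Each step of the walk gains entropy in proportion to the squared distance between
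the distributions of adjacent vertices, so $p_u$ and $p_v$ must be close for a typical edge $uv$.
Hence, if every vertex draws a leader from its own distribution using shared randomness, then
the endpoints of most edges draw the same leader.

The ingredients are known. Closest to our construction is the work of Hutchcroft and
Lopez~\cite{HL24}. To prove an isoperimetric inequality, they discard the unlikely endpoints of
each walk, couple the walks from all vertices, and group the vertices by endpoint. They also
bound the sizes of the groups by reversing the walk, as we do. Lemma~\ref{lem:close} is a form of
an entropy inequality found in~\cite{EK10,BDKY15,Oza18}. The coupling we use is Broder's
min-hash~\cite{Bro97} (see also~\cite{KT02}), and truncated diffusions go back to Spielman and
Teng~\cite{ST04}. The trapping of walks in the parts of a good partition is used
in~\cite{KSS19,KSS21}, and the final step that shrinks the parts is as in~\cite{LR13}.
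What we add is the observation that a single concentration estimate (Lemma~\ref{lem:conc})
controls both the entropy and the truncation error, and so makes such a coupling into a
polynomial-time oracle.

\subsection{Other Related Work}

Edelman et al.~\cite{EHNO11} gave a polynomial partition oracle for graphs of bounded treewidth.
Kumar, Seshadhri and Stolman~\cite{KSS19} tested minor-closed properties with $\poly(d/\eps)$
queries without constructing a partition. Levi and Shoshan~\cite{LS21} obtained a simpler
implementation for a relaxed notion, the covering partition oracle. Yoshida~\cite{Yos26} uses a
partition oracle that labels vertices by means of random walks in a sublinear-query tester for
bounded-width constraint satisfaction problems.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and degrees at most $d$, and
$\eps\in(0,1]$. A query to $G$ asks for the $i$-th neighbor of a vertex. Vertex ids are ordered
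and can be compared in unit time. We fix a graph $H$ on $h\ge1$ vertices and put $c=4h^{3/2}$.
Hidden constants may depend on $H$. The graph $G$ is \emph{$H$-minor free} if $H$ cannot be
obtained from a subgraph of $G$ by contracting edges. A partition of $V$ \emph{cuts} the edges
that join different parts.

\begin{defn}[\cite{HKNO09}]
An \emph{$(\eps,k)$-partition oracle} for $H$-minor free graphs is a randomized procedure with
query access to $G$. Given $v\in V$, it returns the part containing $v$ in a partition of $V$
that depends only on $G$ and on the random bits. It may keep information between calls. For
every $G$, each part must be connected and have at most $k$ vertices. If $G$ is $H$-minor free,
then with probability at least $9/10$ the partition must cut at most $\eps n$ edges.
\end{defn}

We quote two results. The first is the separator theorem.

\begin{prop}[\cite{AST90}]\label{prop:ast}
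There is a deterministic polynomial-time algorithm that, given a graph on $m$ vertices, finds
either a minor isomorphic to $H$, or a set $X$ of at most $h^{3/2}\sqrt m$ vertices whose removal
leaves components with at most $m/2$ vertices each.
\end{prop}

The usual recursion~\cite{LT80} turns it into a partitioning procedure.

\begin{cor}\label{cor:split}
There is a deterministic polynomial-time procedure $\Split(G,k)$ that, for every $G$ and
$k\ge1$, partitions $V$ into connected parts of size at most $k$. If $G$ is $H$-minor free, it
cuts at most $cdn/\sqrt k$ edges.
\end{cor}

\begin{proof}
While some component has $m>k$ vertices, apply Proposition~\ref{prop:ast} to it. Delete the edges
incident to $X$, or all edges of the component if a minor is found. The new components have size
at most $m/2$. At the end, output the components. If $G$ is $H$-minor free, pay for each deletion
step by charging $dh^{3/2}/\sqrt m$ to every vertex of the component. The values of $m$ at which
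a given vertex is charged exceed $k$ and drop by a factor of at least $2$ each time. Its total
charge is therefore at most $dh^{3/2}k^{-1/2}\sum_{j\ge0}2^{-j/2}\le cd/\sqrt k$.
\end{proof}

The entropy of a distribution $p$ is the concave function $\Ent(p)=\sum_s p(s)\ln(1/p(s))$. The
second result we quote is Pinsker's inequality~\cite[Lemma~11.6.1]{CT06}: the relative entropy
$D(p\|r)=\sum_s p(s)\ln(p(s)/r(s))$ is at least $\frac12\|p-r\|_1^2$. For $r=(p+p')/2$ it gives
\begin{equation}\label{eq:pinsker}
\Ent(r)-\frac{\Ent(p)+\Ent(p')}{2}=\frac{D(p\|r)+D(p'\|r)}{2}\ \ge\ \frac18\|p-p'\|_1^2 .
\end{equation}

\section{A Global Partitioning Algorithm}

We first describe the partition as if all of $G$ were available. The \emph{lazy walk} moves to
each neighbor with probability $1/(2d)$ and otherwise stays in place. Its transition matrix $P$
is symmetric, and hence doubly stochastic. Let $T$ be the smallest power of two for which
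\[
\delta:=\sqrt{\frac{2(c+1)\ln(2dT)}{T}}\ \le\ \frac{\eps}{80d},
\qquad\text{and put}\qquad N=T^6,\qquad k=(2cd/\eps)^2 .
\]
Then $T\ge2$ and $T=O((d/\eps)^2\log(2d/\eps))$. Let $p_v^t=\mathbf 1_vP^t$ be the distribution
of the walk from $v$ after $t$ steps, written as a row vector, and let $p_v=p_v^T$.

The algorithm approximates $p_v$ by spreading $N$ tokens from $v$. It rounds down after every
step, and at the end it returns the lost tokens to $v$.

\begin{alg}\label{alg:global}\leavevmode
\begin{enumerate}
\item For each $v\in V$, let $f_v^0=N\mathbf 1_v$ and $f_v^{t+1}=\lfloor f_v^tP\rfloor$ for
$0\le t<T$, rounding each coordinate down. Let $g_v=f_v^T+(N-\|f_v^T\|_1)\mathbf 1_v$, and let
\[A_v=\{(s,j): s\in V,\ 1\le j\le g_v(s)\}.\]
This set has exactly $N$ pairs.
\item Give every pair in $V\times\{1,\dots,N\}$ an independent uniform \emph{key} in
$\{1,\dots,N\}$. Order the pairs by key, breaking ties lexicographically. If $(s,j)$ is the first
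pair of $A_v$, call $s$ the \emph{leader} of $v$.
\item Delete the edges whose endpoints have different leaders, and call the resulting components
\emph{clusters}. For each cluster $C$, output the parts of $\Split(G[C],k)$, where $G[C]$ is
presented with its vertices and edges sorted by id.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:global}
For every $G$, each cluster of Algorithm~\ref{alg:global} has at most $N+1$ vertices, and each
output part is connected and has at most $k$ vertices. If $G$ is $H$-minor free, then with
probability at least $9/10$ the output cuts at most $\eps n$ edges.
\end{thm}

We need two lemmas about the walk. The first says that if the entropy is small, then adjacent
vertices have similar distributions.

\begin{lem}\label{lem:close}
For every $G$,
\[\sum_{uv\in E}\|p_u-p_v\|_1^2\le\frac{4d}{T}\sum_{v\in V}\Ent(p_v).\]
\end{lem}

\begin{proof}
Let $v_1,\dots,v_d$ be the neighbors of $v$, padded with copies of $v$. Conditioning on the first
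step gives $p_v^{t+1}=\frac1d\sum_{i=1}^d\frac12(p_v^t+p_{v_i}^t)$. By concavity
and~\eqref{eq:pinsker},
\[
\Ent(p_v^{t+1})\ge\frac1d\sum_{i=1}^d
\left(\frac{\Ent(p_v^t)+\Ent(p_{v_i}^t)}{2}+\frac18\|p_v^t-p_{v_i}^t\|_1^2\right).
\]
Sum this over $v$. Each vertex occurs exactly $d$ times as some $v_i$, and each edge occurs
twice, so
\[
\sum_v\Ent(p_v^{t+1})-\sum_v\Ent(p_v^t)\ \ge\ \frac1{4d}\sum_{uv\in E}\|p_u^t-p_v^t\|_1^2
\ \ge\ \frac1{4d}\sum_{uv\in E}\|p_u-p_v\|_1^2 .
\]
The last step holds for $t\le T$ because multiplying by $P$ does not increase the $\ell_1$ norm.
Now sum over $t=0,\dots,T-1$ and use $\Ent(p_v^0)=0$.
\end{proof}

The second lemma says that the walk is concentrated. We measure this by
\[\lambda_v=\sum_{s\in V}\min\{p_v(s),\,T^{-5}\}.\]

\begin{lem}\label{lem:conc}
If $G$ is $H$-minor free, then
\[\sum_{v}\lambda_v\le\frac{(c+1)n}{T}\qquad\text{and}\qquad\sum_{v}\Ent(p_v)\le(c+1)\,n\ln(2dT).\]
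\end{lem}

\begin{proof}
By Corollary~\ref{cor:split}, some partition into parts of size at most $T^4$ cuts at most
$cdn/T^2$ edges. Let $Q(v)$ be the part containing $v$. A walk started at a uniform vertex stays
uniform, so each of its steps traverses a given edge with probability $1/(dn)$. Hence it
traverses a cut edge within $T$ steps with probability at most $c/T$, and so
$\sum_v p_v(V\setminus Q(v))\le cn/T$. The first bound follows, since
$\lambda_v\le T^4\cdot T^{-5}+p_v(V\setminus Q(v))$.

The coordinates of $p_v$ that exceed $T^{-5}$ contribute at most $5\ln T$ to $\Ent(p_v)$. The
others have total mass at most $\lambda_v$, and every nonzero coordinate is at least $(2d)^{-T}$.
Thus $\Ent(p_v)\le5\ln T+\lambda_vT\ln(2d)$. The second bound now follows from the first, as
$c+1\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Multiplying by $P$ replaces each coordinate by a weighted average of coordinates, and rounding
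down loses less than $1$. By induction on $t$,
\begin{equation}\label{eq:round}
\max\{0,\ Np_v^t(s)-t\}\ \le\ f_v^t(s)\ \le\ Np_v^t(s)\qquad\text{for all }v,s\in V.
\end{equation}

\emph{Sizes.} If $s\ne v$ is the leader of $v$, then $f_v^T(s)\ge1$, so $p_s(v)=p_v(s)\ge1/N$.
For a given $s$ this holds for at most $N$ vertices $v$. Hence a cluster has at most $N+1$
vertices. The claim about the output parts follows from Corollary~\ref{cor:split}.

\emph{One edge.} Since $T/N=T^{-5}$, \eqref{eq:round} gives $\|p_v-f_v^T/N\|_1\le\lambda_v$. In
particular at most $\lambda_vN$ tokens are returned to $v$, and so
$\|p_v-g_v/N\|_1\le2\lambda_v$. A given pair of $A_v$ comes first in $A_v$ only if none of the
other $N-1$ pairs has a smaller key. This has probability
\begin{equation}\label{eq:first}
\frac1N\sum_{r=1}^N\Big(\frac rN\Big)^{N-1}\le\frac1N+\int_0^1x^{N-1}\,dx=\frac2N .
\end{equation}
If $u$ and $v$ have different leaders, then the first pair of $A_u\cup A_v$ lies in only one of
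the two sets, and it comes first in that set. Exactly $\|g_u-g_v\|_1$ pairs lie in only one of
the sets. By a union bound,
\[
\Pr[u\text{ and }v\text{ have different leaders}]\le\frac2N\|g_u-g_v\|_1
\le2\|p_u-p_v\|_1+4\lambda_u+4\lambda_v .
\]

\emph{All edges.} Let $G$ be $H$-minor free. Sum the last bound over the at most $dn/2$ edges,
and apply the Cauchy--Schwarz inequality and the two lemmas. The expected number of edges
between clusters is at most
\[
2\sqrt{\frac{dn}{2}\cdot\frac{4d}{T}\,(c+1)\,n\ln(2dT)}+\frac{4(c+1)dn}{T}
\ \le\ 2dn(\delta+\delta^2)\ \le\ \frac{\eps n}{20}.
\]
By Markov's inequality, this number is at most $\eps n/2$ with probability at least $9/10$.
Splitting the clusters cuts at most $\sum_C cd|C|/\sqrt k=\eps n/2$ further edges.
\end{proof}

\section{The Partition Oracle}

The leader of a vertex does not depend on the leaders of other vertices, so
Algorithm~\ref{alg:global} can be run locally as it stands.

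\begin{thm}\label{thm:local}
For every fixed graph $H$ there is an $(\eps,O(d^2/\eps^2))$-partition oracle for $H$-minor free
graphs that makes $\widetilde O(d^{28}/\eps^{26})$ queries to the graph per call. Any sequence of
$q$ calls takes total time $q\log(2q)\cdot\poly(d/\eps)$.
\end{thm}

\begin{proof}
By~\eqref{eq:round}, each $f_u^t$ is a vector of nonnegative integers with sum at most $N$, so
it has at most $N$ nonzero coordinates. The neighbor lists of these vertices determine
$f_u^{t+1}$. Hence $A_u$ is found with at most $dTN$ queries, and the leader of $u$ is found by
reading $N$ keys.

Given $v$, the oracle runs a breadth-first search from $v$ through the vertices that have the
same leader as $v$. This finds the cluster $C$ of $v$. Since $|C|\le N+1$, the search computes at
most $(d+1)(N+1)$ leaders. The oracle then runs $\Split(G[C],k)$ and returns the part containing
$v$. Its answers agree with the output of Algorithm~\ref{alg:global}, so
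Theorem~\ref{thm:global} gives the required properties. A call makes
$O(d^2TN^2)=O(d^2T^{13})=\widetilde O(d^{28}/\eps^{26})$ queries.

Each key consists of $\log_2N$ fair coin flips. It is drawn when first needed and stored in a
balanced search tree. Over $q$ calls there are $O(qdN^2)$ accesses to the tree, each taking time
$O(\log(qdN))$. The remaining work takes time $\poly(d,N)=\poly(d/\eps)$ per call.
\end{proof}

\begin{rem}
Independence of the keys is used only in~\eqref{eq:first}, which involves $N$ keys. Thus $N$-wise
independent keys suffice. When $V=\{1,\dots,n\}$, they can be read off from the values of a
random polynomial of degree less than $N$ over a field of size $2^{\lceil\log_2(nN)\rceil}$. The
oracle then stores nothing between calls except a seed of $O(N\log(nN))$ bits. This recovers the
seed length of~\cite{KLS26}.
\end{rem}

\section{Applications}\label{sec:app}

Hassidim et al.~\cite{HKNO09} reduce several problems to $\poly(d/\eps)$ calls to a partition
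oracle. With Theorem~\ref{thm:local}, their reductions give the following bounds, which are
already known from~\cite{KSS19,KSS21}.
\begin{itemize}
\item For every fixed $H$, the property of being $H$-minor free can be tested in the
bounded-degree model, with two-sided error, using $\poly(d/\eps)$ queries. The same holds for
planarity.
\item If $G$ is promised to be $H$-minor free, then the sizes of a minimum vertex cover, a
maximum independent set and a minimum dominating set can be estimated to within $\eps n$ using
$\poly(d/\eps)$ queries.
\end{itemize}

\end{document}
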